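\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title{Quantum $K$-Rings of Partial Flag Varieties, Hecke Modifications,
and the Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

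\begin{abstract}
We give a short proof of Huq-Kuruvilla's theorem on the equivariant quantum
$K$-ring of a partial flag variety: the Whitney presentation, the
Rim\'anyi--Tarasov--Varchenko presentation, and the isomorphism with the PSZ
quasimap ring. Birational invariance moves the three-point invariants to
hyperquot schemes. There the two sides of the Bethe Ansatz equation come from
the two projections of one Hecke correspondence. No $J$-function, difference
operator, abelianization, wall-crossing, or semi-infinite flag variety is used.
\end{abstract}

\maketitle

\section{Introduction}

Givental and Lee \cite{Giv,Lee} deformed the $K$-ring of a smooth projective
variety by means of Euler characteristics on spaces of stable maps. We consider
this deformation for the partial flag variety $X=Fl(v_1,\dots,v_n;N)$, where
$0=v_0<v_1<\dots<v_n<v_{n+1}=N$. Let
\[
0=\cS_0\subset\cS_1\subset\dots\subset\cS_{n+1}=\C^N
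\]
be the tautological bundles, and let $\cR_i=\cS_{i+1}/\cS_i$, of rank
$r_i=v_{i+1}-v_i$. We work equivariantly for the diagonal torus
$T\subset GL_N$, over $\Bbbk=K_T(pt)=\Z[t_1^{\pm1},\dots,t_N^{\pm1}]$. The
quantum $K$-ring $QK(X)$ is $K_T(X)[[Q_1,\dots,Q_n]]$ with a product $*$. Three
descriptions of it were predicted.

The first is due to Gu--Mihalcea--Sharpe--Xu--Zhang--Zou \cite{G1,G2} and comes
from gauge theory. With $\Lambda_y(E)=\sum_\ell y^\ell\wedge^\ell E$, it
consists of the \emph{Whitney relations}
\begin{equation}\label{whit}
\Lambda_y(\cS_i)*\Lambda_y(\cR_i)=\Lambda_y(\cS_{i+1})
-y^{r_i}\frac{Q_i}{1-Q_i}\det(\cR_i)*
\big(\Lambda_y(\cS_i)-\Lambda_y(\cS_{i-1})\big),\qquad 1\le i\le n.
\end{equation}
Following \cite{HK}, put $\wedge^\ell\hR_i=\wedge^\ell\cR_i$ for $\ell<r_i$ and
$\wedge^{r_i}\hR_i=\det(\hR_i)=\det(\cR_i)/(1-Q_i)$, with $Q_0=0$. Then
\eqref{whit} rearranges to
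\begin{equation}\label{hat}
\Lambda_y(\cS_i)*\Lambda_y(\hR_i)=\Lambda_y(\cS_{i+1})
+Q_iy^{r_i}\det(\hR_i)*\Lambda_y(\cS_{i-1}).
\end{equation}

The second is due to Rim\'anyi--Tarasov--Varchenko
\cite[Conjecture 13.17]{RTV} and comes from integrable systems. Take variables
$\gamma^i=(\gamma^i_1,\dots,\gamma^i_{r_i})$ for $0\le i\le n$. Let $M$ be the
tridiagonal matrix, indexed by $0,\dots,n$, with entries
\[
M_{i,i}=\prod_j(1+y\gamma^i_j),\qquad M_{i,i-1}=Q_i,\qquad
M_{i-1,i}=y^{r_i}\prod_j\gamma^i_j .
\]
The predicted relation is $\det M=\Lambda_y(\C^N)$. (See Remark \ref{dual} on
conventions.)

The third is that $QK(X)$ is isomorphic to the PSZ quasimap ring $QK^{QM}(X)$
of Koroteev--Pushkar--Smirnov--Zeitlin \cite{KPSZ}. Take variables
$P^i=(P^i_1,\dots,P^i_{v_i})$ for $1\le i\le n$, and put
$P^0=\emptyset$ and $P^{n+1}=(t_1,\dots,t_N)$. Writing $e_\ell$ for the
elementary symmetric polynomials, let
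\[
\sA=\Bbbk\big[e_\ell(P^i),\ e_{v_i}(P^i)^{-1}:\
1\le i\le n,\ 1\le\ell\le v_i\big].
\]
Each $\tau\in\sA$ gives a class $\tau(\cS)\in K_T(X)$, by taking $P^i$ to be the
Chern roots of $\cS_i$. It also gives a \emph{quantum tautological class}
$\widehat\tau\in QK^{QM}(X)$, whose spectrum is governed by the Bethe Ansatz
equations
\begin{equation}\label{bethe}
(-1)^{v_i-1}\prod_kP^i_k\,\prod_{b}\Big(1-\frac{P^i_j}{P^{i+1}_b}\Big)
=Q_i\,(P^i_j)^{v_i}\prod_{a}\Big(1-\frac{P^{i-1}_a}{P^i_j}\Big).
\end{equation}
Let $\kappa:\sA\to QK(X)$ be the $\Bbbk$-algebra homomorphism with
$\kappa(e_\ell(P^i))=\wedge^\ell\cS_i$. It exists because $\det\cS_i$ is
invertible modulo $Q$, hence invertible for $*$.

Our purpose is to give a simpler proof of the following result.

\begin{thm}[Huq-Kuruvilla \cite{HK}]\label{main}\hfill
\begin{enumerate}
\item The relations \eqref{whit} and \eqref{hat} hold in $QK(X)$, and give a
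presentation of it.
\item The assignment $e_\ell(\gamma^i)\mapsto\wedge^\ell\hR_i$ identifies
$QK(X)$ with the quotient of $\Bbbk[e_\ell(\gamma^i)][[Q]]$ by the coefficients
in $y$ of $\det M-\Lambda_y(\C^N)$.
\item With complex coefficients, there is an isomorphism
$QK^{QM}(X)\to QK(X)$ that sends $\widehat\tau$ to $\kappa(\tau)$ for every
$\tau\in\sA$.
\end{enumerate}
\end{thm}

In \cite{HK} the class $\kappa(\tau)$ is written $\phi_Q(\tau(P^i_j))$. That
notation refers to a homomorphism built from the abelianization of $X$, which
sends $e_\ell(P^i)$ to $\wedge^\ell\cS_i$. We have taken this characterizing
property as the definition. Setting $t_j=1$ gives the non-equivariant
presentations.

Our proof rests on one transversality statement for hyperquot schemes, Lemma
\ref{smooth}, which we use twice. It converts three-point invariants into Euler
characteristics of tautological classes, and it shows that those Euler
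characteristics satisfy \eqref{bethe}. For parts (1) and (2) we quote only the
foundational properties of stable maps, hyperquot schemes and $QK(X)$, and the
classical presentation of $K_T(X)$. For part (3) we also quote, as \cite{HK}
does, the description of $QK^{QM}(X)$ from \cite{KPSZ}, which does not involve
stable maps.

\subsection*{Connection to other work}
The proof in \cite{HK} uses a quantum abelian/non-abelian correspondence, a
twisted $J$-function, the passage from $q$-difference operators to ring
relations, and degree estimates that exclude quantum corrections. A second route
starts from complete flags, where the Toda relations are proved in \cite{MNS}
and the Whitney relations follow from \cite{G2} and the divisor axiom of
\cite{LNSX}. It then descends to partial flags along Kato's homomorphism
\cite{Kato}; see \cite{AHMOX}. That route depends on the theory of
semi-infinite flag varieties. We use none of these ingredients.

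The closest precedent is the work of Sinha--Zhang \cite{SZ} on Grassmannians.
They identify three-point invariants with Euler characteristics on Quot schemes
by two wall-crossings, and obtain the Whitney relations from degeneration
formulas and vanishing theorems. In quantum cohomology the use of Quot and
hyperquot schemes, and of elementary modifications on them, goes back to Bertram
\cite{Ber} and Ciocan-Fontanine \cite{CF}.

Several of our tools are also borrowed. Givental--Lee \cite{GL} used rational
singularities to pass from stable maps to hyperquot schemes. Trading an
evaluation class for a tautological one is an idea of Aganagic--Okounkov
\cite{AO}, and our formula for it has the nested shape of the weight functions
of \cite{RTV}. The resolution behind that formula is of the type introduced by
Reineke \cite{Rei}, and Lemma \ref{interp} is the interpolation formula of
Chen--Louck \cite{CL}. Hecke correspondences between spaces of flags of sheaves
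are standard in geometric representation theory \cite{BF}; for their two
descriptions as virtual projective bundles see, for example, \cite{Kau}. The
algebraic passage from \eqref{bethe} to \eqref{whit} is due to \cite{G1}, and
the Nakayama argument to \cite{G2,G3}.

\section{Quantum $K$-Rings and Birational Models}

\subsection{$K$-theoretic Gromov--Witten Invariants}
For $d\in\Z_{\ge0}^n$, let $\Mor_d$ be the variety of maps $f:\PP^1\to X$ with
$\deg f^*\cS_i=-d_i$. Let $ev_1,ev_2,ev_3$ be evaluation at $0,1,\infty$. The
stack of three-pointed genus zero stable maps of degree $d$ is smooth, because
$X$ is homogeneous. Its coarse space $X_{0,3,d}$ is projective, has finite
quotient singularities, and contains $\Mor_d$ as a dense open subset \cite{FP}.
The three-point invariants of $a,b,c\in K_T(X)$ are
\[
\langle a,b,c\rangle_{d}
=\chi(X_{0,3,d};\,ev_1^*a\cdot ev_2^*b\cdot ev_3^*c)\in\Bbbk .
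\]
Other compactifications compute the same invariants.

\begin{lem}\label{birat}
Let $Y$ be a smooth projective $T$-variety containing $\Mor_d$ as a dense
invariant open subset, and suppose the $ev_k$ extend to morphisms $Y\to X$. Then
$\langle a,b,c\rangle_d=\chi(Y;\,ev_1^*a\cdot ev_2^*b\cdot ev_3^*c)$.
\end{lem}

\begin{proof}
Let $Y'$ be an equivariant resolution of the closure of $\Mor_d$ in
$Y\times X_{0,3,d}$. Quotient singularities are rational, so both projections
$\pi$ from $Y'$ satisfy $R\pi_*\cO_{Y'}=\cO$. The two pullbacks of $ev_k$ to
$Y'$ agree on a dense open set, hence everywhere. By the projection formula,
both sides equal the same Euler characteristic on $Y'$.
\end{proof}

\subsection{Quantum $K$-ring}
The quantum pairing $((a,b))$ is the generating series of the two-point
invariants. It reduces to $\chi(X;ab)$ at $Q=0$, so it is nondegenerate. The
product is defined by
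\begin{equation}\label{prod}
((a*b,c))=\sum_dQ^d\langle a,b,c\rangle_d .
\end{equation}
It is $\Bbbk[[Q]]$-bilinear, commutative and associative, has unit $1$, and
reduces to the tensor product at $Q=0$ \cite{Giv,Lee}.

\section{Relations vs Presentations}

The $\Bbbk$-algebra $K_T(X)$ is generated by the $\wedge^\ell\cS_i$ and
$\wedge^\ell\cR_i$ for $1\le i\le n$, subject only to
$\Lambda_y(\cS_i)\Lambda_y(\cR_i)=\Lambda_y(\cS_{i+1})$; see for instance
\cite[Proposition 5.1]{G3}. Eliminating $\cS_2,\dots,\cS_n$ leaves the
generators $\wedge^\ell\cR_i$ for $0\le i\le n$, subject only to
$\prod_i\Lambda_y(\cR_i)=\Lambda_y(\C^N)$. These are parts (1) and (2) of
Theorem \ref{main} at $Q=0$. In particular, $GL_N$-equivariant classes span
$K_T(X)$ over $\Bbbk$.

\begin{lem}\label{nak}
Let $g:B\to B'$ be a map of $\Bbbk[[Q]]$-modules, where $B$ is $Q$-adically
separated and $B'$ is free of finite rank. If $g$ is an isomorphism modulo $Q$,
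then it is an isomorphism.
\end{lem}

\begin{proof}
Lift a $\Bbbk$-basis of $B/(Q)B$ to $B$. The lifts generate $B$, by successive
approximation and separatedness. Their images form a basis of $B'$, since a
matrix that is invertible modulo $Q$ is invertible.
\end{proof}

Every quotient of a ring $\Bbbk[z_1,\dots,z_s][[Q]]$ is $Q$-adically separated,
by Krull's intersection theorem. So for parts (1) and (2) it is enough to show
that the stated relations hold in $QK(X)$.

\section{The Flag Variety and its Hyperquot Schemes}

The hyperquot scheme $H_d$ parametrizes chains of subsheaves
\[
0=\cE_0\subset\cE_1\subset\dots\subset\cE_n\subset
\cE_{n+1}=\C^N\otimes\cO_{\PP^1},\qquad
\operatorname{rk}\cE_i=v_i,\quad\deg\cE_i=-d_i .
\]
It is empty unless $d\ge0$. For $d\geq 0$ it is a smooth projective variety
containing $\Mor_d$ as a dense open subset \cite{CF}. The universal $\cE_i$ are
vector bundles on $\PP^1\times H_d$, but the inclusions
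$A_i:\cE_i\to\cE_{i+1}$ may drop rank on fibers.

For $\tau\in\sA$ and $p\in\PP^1$, taking $P^i$ to be the Chern roots of
$\cE_i|_p$ gives a class in $K_T(H_d)$. It is the restriction to $p\times H_d$
of a class on $\PP^1\times H_d$. All points of $\PP^1$ have the same $K$-class,
so it does not depend on $p$, and we denote it again by $\tau$. Define
\[
I(\tau)=\sum_dQ^d\chi(H_d;\tau),
\]
and extend this coefficientwise to a $\Bbbk[[Q]]$-linear map
$I:\sA[[Q]]\to\Bbbk[[Q]]$.

\subsection{Restriction to Points}
Put $W_i=\C^{v_i}$ and
\[
V=\bigoplus_{i=1}^n\Hom(W_i,W_{i+1}),\qquad G=\prod_{i=1}^{n+1}GL(W_i).
\]
It matters that $G$ includes the last factor $GL_N$. We regard the
representation ring $R(G)$ as a subring of $\sA$, with $P^i$ the weights of
$W_i$.

Fix distinct points $p_1,\dots,p_m\in\PP^1$. Let $\cF\to H_d$ be the principal
$G^m$-bundle of frames $W_i\cong\cE_i|_{p_k}$, for $1\le i\le n+1$ and
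$1\le k\le m$. The matrices of the maps $A_i|_{p_k}$ define a $T$-invariant,
$G^m$-equivariant morphism $\mu:\cF\to V^m$.

\begin{lem}\label{smooth}
The morphism $\mu$ is smooth.
\end{lem}

\begin{proof}
Source and target are smooth, so it suffices to show that $d\mu$ is onto at each
point of $\cF$. Fix such a point, with chain $(\cE_i,A_i)$. Choose
$x\in\PP^1\setminus\{p_1,\dots,p_m\}$ at which all the $A_i$ have full rank.
Let $U_1=\PP^1\setminus\{x\}$, and let $U_2$ be a neighborhood of $x$ on which
each $A_i$ has a left inverse $A_i'$.

A tangent vector to $V^m$ is a collection of maps
$\cE_i|_{p_k}\to\cE_{i+1}|_{p_k}$. Since $U_1$ is affine, they extend to maps
$\dot A_i:\cE_i\to\cE_{i+1}$ over $U_1$. Over $U_1\cap U_2$, define
endomorphisms $\xi_i$ of $\cE_i$ by $\xi_1=0$ and
$\xi_{i+1}=(\dot A_i+A_i\xi_i)A_i'$. With $\epsilon^2=0$, we then have
\[
(1+\epsilon\xi_{i+1})A_i=(A_i+\epsilon\dot A_i)(1+\epsilon\xi_i).
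\]
So the maps $1+\epsilon\xi_i$ glue the chain $(\cE_i[\epsilon],A_i)$ on $U_2$
to the chain $(\cE_i[\epsilon],A_i+\epsilon\dot A_i)$ on $U_1$.

The maps of the glued chain are injective with flat cokernel, because they are
injective modulo $\epsilon$. The trivialization of $\cE_{n+1}$ extends to the
last bundle of the glued chain, because $H^1(\PP^1,\cO)=0$. Thus we have a
tangent vector to $H_d$. Keeping the frames constant in the chart $U_1$ lifts it
to a tangent vector of $\cF$, whose image is $(\dot A_i|_{p_k})$.
\end{proof}

Let $Z$ be a product of flag varieties of the $W_i$. Let $\cK\subset V\times Z$
be a $G$-equivariant vector subbundle over $Z$, with quotient bundle $\cN$. For
$a\in K_G(Z)$, put
\[
\Psi_\cK(a)=\chi\big(Z;\,a\cdot\Lambda_{-1}(\cN^\vee)\big)\in R(G)\subset\sA .
\]
Consider the closed subscheme
\[
H_d(\cK)=(\cF\times_{V^m}\cK^m)/G^m\ \subset\ (\cF\times Z^m)/G^m
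\]
of a $Z^m$-bundle over $H_d$. Its points are chains $\cE_\bullet$ together with
flags in the fibers at each $p_k$, satisfying the linear conditions that define
$\cK$. A class $a\in K_G(Z)$, placed on the $k$th factor, induces a
$T$-equivariant class $a^{(k)}$ on this bundle.

\begin{cor}\label{koszul}
The scheme $H_d(\cK)$ is smooth and projective (possibly empty). For
$\tau\in\sA$ and $a_1,\dots,a_m\in K_G(Z)$,
\[
\chi\big(H_d(\cK);\,\tau\,a_1^{(1)}\cdots a_m^{(m)}\big)
=\chi\big(H_d;\,\tau\,\Psi_\cK(a_1)\cdots\Psi_\cK(a_m)\big).
\]
\end{cor}

\begin{proof}
The subvariety $\cK\subset V\times Z$ is the transverse zero locus of the
tautological section of $\cN$. By Lemma \ref{smooth}, $H_d(\cK)$ is therefore
the transverse zero locus of a $T$-invariant section of $\bigoplus_k\cN^{(k)}$.
So it is smooth, and the Koszul complex shows that its class is
$\prod_k\Lambda_{-1}(\cN^\vee)^{(k)}$. Now push forward along the $Z^m$-bundle.
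\end{proof}

\subsection{Proof Strategy}
In Section \ref{compare} we apply Corollary \ref{koszul} with three points, to
express the quantum product through $I$. In Section \ref{hecke} we apply it with
one point, to show that $I$ vanishes on the ideal of the Bethe Ansatz equations.
Section \ref{algebra} extracts the theorem by one polynomial division.

\section{Stable Maps vs Hyperquot Schemes}\label{compare}

The evaluation maps do not extend to $H_d$, because the image of $\cE_i|_p$ in
$\C^N$ can be too small. We repair this by choosing a flag in every fiber.

For $1\le j\le n+1$, let $Z_j$ be the variety of flags
$0=F^j_0\subset F^j_1\subset\dots\subset F^j_j=W_j$ with $\dim F^j_i=v_i$. Thus
$Z_1$ is a point and $Z_{n+1}=X$. In this section we take
\[
Z=Z_1\times\dots\times Z_{n+1},\qquad
\cK=\{(A,F):\ A_jF^j_i\subset F^{j+1}_i\text{ for }1\le i\le j\le n\}.
\]
For $a\in K_{GL_N}(X)$, pulled back from $Z_{n+1}$, write
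$\Psi(a)=\Psi_\cK(a)$.

\begin{prop}\label{three}
For $a,b,c\in K_{GL_N}(X)$, we have
$((a*b,c))=I\big(\Psi(a)\Psi(b)\Psi(c)\big)$.
\end{prop}

\begin{proof}
Take $(p_1,p_2,p_3)=(0,1,\infty)$. Let $\cK^\circ\subset\cK$ be the locus where
all the $A_j$ are injective. On it, $F^j_i$ must be the image of $W_i$ in $W_j$.
So $\cK^\circ$ maps isomorphically onto the open set of injective chains in $V$.

Since $\cK$ is irreducible, $\cK^\circ$ is dense in it. The map
$\cF\times_{V^3}\cK^3\to\cK^3$ is smooth, hence open, so the preimage of
$(\cK^\circ)^3$ is dense. Consequently $H_d(\cK)$ has a dense open subset
isomorphic to the locus in $H_d$ where all $A_j|_{p_k}$ are injective. That
locus contains $\Mor_d$ as a dense open subset.

The flag $F^{n+1}$ in $\cE_{n+1}|_{p_k}=\C^N$ extends $ev_k$ to all of
$H_d(\cK)$, and $a^{(k)}=ev_k^*a$. Lemma \ref{birat} and Corollary \ref{koszul}
now give $\langle a,b,c\rangle_d=\chi(H_d;\Psi(a)\Psi(b)\Psi(c))$. Sum over $d$
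and use \eqref{prod}.
\end{proof}

We need the value of $\Psi$ only on the classes that occur in \eqref{whit}.

\begin{lem}\label{interp}
Let $U$ and $W$ be equivariant vector bundles of ranks $k$ and $k+s$. Let $\pi$
be the Grassmann bundle of rank $k$ subbundles $U'\subset W$. If $f$ is a
symmetric polynomial in $k$ variables, of degree at most $s$ in each, then
\[
\pi_*\Big(f(U')\,\Lambda_{-1}\big(U\otimes(W/U')^\vee\big)\Big)=f(U).
\]
\end{lem}

\begin{proof}
It suffices to treat the universal case, in which $U$ and $W$ are the standard
representations of $GL_k$ and $GL_{k+s}$, with weights $u_a$ and $w_b$. By
localization, the left side is
\[
\sum_{|J|=k}f(w_J)L_J(u),\qquad
L_J(u)=\prod_{b\notin J}
\frac{\prod_{a=1}^k(1-u_a/w_b)}{\prod_{a\in J}(1-w_a/w_b)} .
\]
The $L_J$ lie in the $\mathbb{Q}(w)$-space of symmetric polynomials in $u$ of
degree at most $s$ in each variable, which has dimension $\binom{k+s}{k}$. They
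satisfy $L_J(w_{J'})=\delta_{J,J'}$. Hence they form a basis, in which $f$ has
coordinates $f(w_J)$.
\end{proof}

Put $E_i(y)=\prod_j(1+yP^i_j)=\Lambda_y(W_i)$, and let $[y^\ell]$ denote a
coefficient in the expansion at $y=0$.

\begin{prop}\label{values}
We have $\Psi(\Lambda_y(\cS_i))=E_i(y)$ for $0\le i\le n+1$; in particular
$\Psi(1)=1$. For $1\le i\le n$ and $0\le\ell\le r_i$, we have
$\Psi(\wedge^\ell\cR_i)=[y^\ell]\,(E_{i+1}/E_i)$.
\end{prop}

\begin{proof}
Put $U^j_i=F^j_i/F^j_{i-1}$. The bundle $\cN$ has a filtration with graded
pieces $\Hom(U^j_i,W_{j+1}/F^{j+1}_i)$ for $1\le i\le j\le n$. Hence
\[
\Lambda_{-1}(\cN^\vee)=D_1\cdots D_n,\qquad
D_j=\prod_{i=1}^j\Lambda_{-1}\big(U^j_i\otimes(W_{j+1}/F^{j+1}_i)^\vee\big).
\]
Let $f$ be a polynomial over $R(G)$ in the Chern roots of
$U^{j+1}_1,\dots,U^{j+1}_j$, symmetric in those of each bundle, and of degree at
most $r_j$ in each root. We claim that pushforward along $Z_{j+1}$ sends
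\begin{equation}\label{rule}
f(U^{j+1}_1,\dots,U^{j+1}_j)\,D_j\ \longmapsto\ f(U^j_1,\dots,U^j_j).
\end{equation}
To see this, forget $F^{j+1}_j,\dots,F^{j+1}_1$ in that order. Forgetting
$F^{j+1}_i$ is the Grassmann bundle of subbundles
$U^{j+1}_i\subset W_{j+1}/F^{j+1}_{i-1}$, which have corank
$v_{j+1}-v_i\ge r_j$. Of the factors of $D_j$ that remain at this stage, only
the $i$th involves $F^{j+1}_i$. Lemma \ref{interp} uses up that factor and
replaces $U^{j+1}_i$ by $U^j_i$. This proves the claim.

We compute $\Psi$ by applying \eqref{rule} for $j=n,\dots,1$. Each step fixes
the constants $R(G)$, which settles the cases $\cS_0$ and $\cS_{n+1}$. For
$1\le i\le n$, the class $\Lambda_y(\cS_i)=\prod_{k\le i}\Lambda_y(U^{n+1}_k)$
has degree $1\le r_j$ in each root. So the steps $j=n,\dots,i$ turn it into the
constant $\prod_{k\le i}\Lambda_y(U^i_k)=E_i(y)$.

In the same way, the steps $j=n,\dots,i+1$ turn
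$\wedge^\ell\cR_i=\wedge^\ell U^{n+1}_{i+1}$ into
\[
\wedge^\ell U^{i+1}_{i+1}
=[y^\ell]\ \frac{E_{i+1}(y)}{\prod_{k\le i}\Lambda_y(U^{i+1}_k)} .
\]
The right side has degree at most $\ell\le r_i$ in each Chern root of
$U^{i+1}_1,\dots,U^{i+1}_i$. So the step $j=i$ applies, and gives the constant
$[y^\ell](E_{i+1}/E_i)$.
\end{proof}

\section{Hecke Modifications and the Bethe Ansatz}\label{hecke}

Fix $1\le i\le n$ and abbreviate $x_j=P^i_j$. When the $x_j$ are distinct, the
identity $1-x/z=(-x/z)(1-z/x)$ shows that \eqref{bethe} is equivalent to
\begin{equation}\label{bethe2}
\frac{\prod_b(1-x_j/P^{i+1}_b)}{\prod_{k\ne j}(1-x_j/x_k)}
=Q_i\,\frac{\prod_a(1-P^{i-1}_a/x_j)}{\prod_{k\ne j}(1-x_k/x_j)} .
\end{equation}
We symmetrize the two sides. For $s\in\Z$, put
\[
\alpha_{i,s}=\sum_jx_j^s\,
\frac{\prod_b(1-x_j/P^{i+1}_b)}{\prod_{k\ne j}(1-x_j/x_k)},\qquad
\beta_{i,s}=\sum_jx_j^s\,
\frac{\prod_a(1-P^{i-1}_a/x_j)}{\prod_{k\ne j}(1-x_k/x_j)} .
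\]

Both sums are localization formulas on projective spaces. Over the space of
lines $L\subset W_i$, let $\cK_+$ be the bundle of those $A\in V$ with $A_iL=0$.
Its quotient bundle is $\Hom(L,W_{i+1})$. Over the space of rank one quotients
$W_i\to L$, let $\cK_-$ be the bundle of those $A\in V$ for which
$W_{i-1}\to W_i\to L$ is zero. Its quotient bundle is $\Hom(W_{i-1},L)$. At the
fixed point where $L$ has weight $x_j$, the cotangent weights are $x_j/x_k$ in
the first case and $x_k/x_j$ in the second. Therefore
\[
\alpha_{i,s}=\Psi_{\cK_+}(L^s),\qquad\beta_{i,s}=\Psi_{\cK_-}(L^s).
\]
In particular both lie in $\sA$. Let $\cB\subset\sA[[Q]]$ be the ideal generated
by the elements $\alpha_{i,s}-Q_i\beta_{i,s}$, for all $i$ and $s$.

\begin{prop}\label{vanish}
The functional $I$ vanishes on $\cB$.
\end{prop}

\begin{proof}
Take $m=1$ and $p_1=p$. Let $d'$ be obtained from $d$ by lowering $d_i$ by one.
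We claim that $H_d(\cK_+)$ and $H_{d'}(\cK_-)$ are the same scheme $C$. Namely,
both parametrize chains
\[
\cE_1\subset\dots\subset\cE_{i-1}\subset\cE_i\subset\cE_i'\subset\cE_{i+1}
\subset\dots\subset\cE_{n+1}
\]
in which $\cE_\bullet$ has degree $d$ and $L=\cE_i'/\cE_i$ is a skyscraper of
length one at $p$. Over a base $S$, this means that $L$ is a line bundle on
$p\times S$.

Use a local coordinate at $p$ to identify $\cE_j(p)/\cE_j$ with $\cE_j|_p$.
Given the chain without $\cE_i'$, a modification
$\cE_i\subset\cE_i'\subset\cE_i(p)$ of this kind is the preimage of a line
subbundle $L\subset\cE_i|_p$. It lies in $\cE_{i+1}$ exactly when
$L\to\cE_{i+1}|_p$ vanishes. This describes $H_d(\cK_+)$. Given instead the
chain without $\cE_i$, a modification $\cE_i\subset\cE_i'$ is the kernel of
$\cE_i'\to L$ for a rank one quotient bundle $L$ of $\cE_i'|_p$. It contains
$\cE_{i-1}$ exactly when $\cE_{i-1}|_p\to L$ vanishes. This describes
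$H_{d'}(\cK_-)$. In both constructions the new sheaf is the kernel of a
surjection from a vector bundle onto a vector bundle on the divisor $p\times S$.
So it is locally free and commutes with base change, which proves the claim.

The two chains coincide at any point other than $p$. Hence the two pullbacks of
$\tau\in\sA$ to $C$ are equal. Applying Corollary \ref{koszul} to both
projections gives
\[
\chi(H_d;\tau\,\alpha_{i,s})=\chi(C;\tau\,L^s)=\chi(H_{d'};\tau\,\beta_{i,s}).
\]
This includes the case $d_i=0$, where $H_{d'}$ and $C$ are empty. Summing over
$d$ gives $I\big(\tau\,(\alpha_{i,s}-Q_i\beta_{i,s})\big)=0$, for $\tau\in\sA$
and hence for $\tau\in\sA[[Q]]$.
\end{proof}

\section{Characteristic Polynomials and Presentations}\label{algebra}

Extend $\Psi$ linearly over $\Z[[Q]]$. For $1\le i\le n$, put
$\rho_{i,\ell}=\Psi(\wedge^\ell\hR_i)$. By Proposition \ref{values},
\[
\rho_{i,\ell}=[y^\ell]\frac{E_{i+1}}{E_i}\quad(\ell<r_i),\qquad
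\rho_{i,r_i}=\frac1{1-Q_i}\,[y^{r_i}]\frac{E_{i+1}}{E_i}.
\]

\begin{lem}\label{divide}
Coefficientwise modulo $\cB$,
\begin{equation}\label{cong}
E_i(y)\sum_{\ell=0}^{r_i}\rho_{i,\ell}\,y^\ell\ \equiv\
E_{i+1}(y)+Q_iy^{r_i}\rho_{i,r_i}E_{i-1}(y).
\end{equation}
\end{lem}

\begin{proof}
Write $r=r_i$ and $x_j=P^i_j$. Let
$\delta=e_{v_{i+1}}(P^{i+1})/e_{v_i}(P^i)$, which is a unit of $\sA$, and put
\[
\Phi(y)=E_{i+1}(y)+Q_i\,\delta\,y^rE_{i-1}(y),\qquad
c_j=\frac{\Phi(-1/x_j)}{\prod_{k\ne j}(1-x_k/x_j)} .
\]
The leading coefficient of $E_i$ is a unit, so we can divide $\Phi$ by $E_i$.
Expanding the remainder in partial fractions gives
\begin{equation}\label{pf}
\frac{\Phi(y)}{E_i(y)}=\Gamma(y)+\sum_j\frac{c_j}{1+yx_j}
=\Gamma(y)+\sum_{s\ge0}(-y)^s\sum_jc_jx_j^s .
\end{equation}
The quotient $\Gamma$ has degree $r$ and leading coefficient $\delta$, because
$r+v_{i-1}<v_{i+1}$.

Applying $1-x/z=(-x/z)(1-z/x)$ to every factor, we can write the left side of
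\eqref{bethe2} as
\[
-\delta^{-1}(-x_j)^r\,\frac{E_{i+1}(-1/x_j)}{\prod_{k\ne j}(1-x_k/x_j)} .
\]
So the difference of the two sides of \eqref{bethe2} is
$-\delta^{-1}(-x_j)^rc_j$, and
\[
\sum_jc_jx_j^s=(-1)^{r+1}\delta\,(\alpha_{i,s-r}-Q_i\beta_{i,s-r})\in\cB .
\]
By \eqref{pf}, it follows that
\[
\Gamma\equiv\frac{\Phi}{E_i}=\frac{E_{i+1}}{E_i}+Q_i\,\delta\,y^r+O(y^{r+1}).
\]
The coefficient of $y^r$ gives $\delta\equiv(1-Q_i)\rho_{i,r}+Q_i\delta$, that
is, $\delta\equiv\rho_{i,r}$. Together with the lower coefficients, this gives
$\Gamma\equiv\sum_{\ell\le r}\rho_{i,\ell}y^\ell$. Substituting both into
$E_i\Gamma\equiv\Phi$ gives \eqref{cong}.
\end{proof}

\subsection{Whitney Presentation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\Delta$ be the left side of \eqref{hat} minus the right side, and let
$\Delta'$ be the same difference for \eqref{cong}. Write $\Lambda_y(\cS_{i+1})$
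as $\Lambda_y(\cS_{i+1})*1$, so that every term of $\Delta$ is a product of two
classes. Propositions \ref{three} and \ref{values} give
\[
((\Delta,c))=I\big(\Delta'\,\Psi(c)\big)\qquad\text{for all }c\in K_{GL_N}(X).
\]
The right side is zero by Lemma \ref{divide} and Proposition \ref{vanish}. These
classes $c$ span $K_T(X)$ and the pairing is nondegenerate, so $\Delta=0$. This
proves \eqref{hat}, and hence \eqref{whit}. By Lemma \ref{nak} there are no
further relations.
\end{proof}

\subsection{The Rim\'anyi--Tarasov--Varchenko Presentation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Substitute $\wedge^\ell\hR_i$ for $e_\ell(\gamma^i)$. Let $m_i\in QK(X)[y]$ be
the determinant of the upper left $i\times i$ block of $M$. Then $m_0=1$ and
$m_1=\Lambda_y(\cS_1)$. Expansion along the last row gives
\[
m_{i+1}=\Lambda_y(\hR_i)*m_i-Q_iy^{r_i}\det(\hR_i)*m_{i-1}.
\]
By \eqref{hat} and induction, $m_i=\Lambda_y(\cS_i)$ for all $i$. The case
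$i=n+1$ is the relation $\det M=\Lambda_y(\C^N)$, and Lemma \ref{nak} completes
the proof.
\end{proof}

\begin{remark}\label{dual}
Our matrix is normalized to match the recursion \eqref{hat}. The matrix
displayed in \cite{HK} has instead, up to signs, the entry
$y^{r_{i-1}}\prod_j\gamma^{i-1}_j$ in position $(i-1,i)$. That placement gives a
presentation too. Apply part (2) to
$X\cong Fl(N-v_n,\dots,N-v_1;(\C^N)^\vee)$ and reverse the order of the rows and
columns. The $\gamma^i$ then deform the Chern roots of $\cR_i^\vee$, and each
$t_j$ is replaced by $t_j^{-1}$.
\end{remark}

\subsection{PSZ Quasimap Rings and the Bethe Ansatz}
From now on we replace $\Bbbk$ by $\Bbbk\otimes\C$, which affects none of the
arguments above. Let $\mathbb{K}$ be its fraction field. We use the following
description of the quasimap ring, with the K\"ahler parameters normalized as in
\cite{HK}.

\begin{thm}[Koroteev--Pushkar--Smirnov--Zeitlin
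{\cite[Theorem 1b, \S2, \S3.3]{KPSZ}}]\label{kpsz}
The ring $QK^{QM}(X)$ is a commutative unital $\Bbbk[[Q]]$-algebra with
underlying module $K_T(X)[[Q]]$. Modulo $Q$, it is the ring $K_T(X)$ and
$\widehat\tau$ is $\tau(\cS)$. Over $\mathbb{K}[[Q]]$, the operators of
multiplication by the $\widehat\tau$ have a common eigenbasis indexed by the
fixed points $w\in X^T$. The eigenvalue of $\widehat\tau$ at $w$ is $\tau(P_w)$,
where $P_w$ is the solution of \eqref{bethe} whose value at $Q=0$ lists the
weights of the fibers $\cS_i|_w$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(3)]
An element of a unital algebra is determined by its multiplication operator. So
Theorem \ref{kpsz} shows that $\tau\mapsto\widehat\tau$ is a $\Bbbk$-algebra
homomorphism. Extend it coefficientwise to $\theta:\sA[[Q]]\to QK^{QM}(X)$. The
eigenvalues of $\theta(\tau)$ are still the $\tau(P_w)$.

For each $i$, the entries of $P^i_w$ are nonzero and distinct modulo $Q$. So
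$P_w$ satisfies \eqref{bethe2}, and $\theta(\cB)=0$. By Lemma \ref{divide}, the
classes $\theta(e_\ell(P^i))$ and $\theta(\rho_{i,\ell})$ satisfy the relations
\eqref{hat}. Part (1) therefore gives a $\Bbbk[[Q]]$-algebra homomorphism
\[
g:QK(X)\to QK^{QM}(X),\qquad
\wedge^\ell\cS_i\mapsto\theta(e_\ell(P^i)),\quad
\wedge^\ell\hR_i\mapsto\theta(\rho_{i,\ell}).
\]
Modulo $Q$ it fixes the generators of $K_T(X)$, so it is an isomorphism by Lemma
\ref{nak}. The homomorphisms $g\circ\kappa$ and $\theta$ agree on the
$e_\ell(P^i)$, hence on all of $\sA$. Thus $g^{-1}(\widehat\tau)=\kappa(\tau)$.
\end{proof}

\end{document}
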